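\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\p}{\partial}

\begin{document}
\title[Coverings and the $\ZZ_2$-valued index]{Atiyah's covering theorem fails for the $\ZZ_2$-valued index of odd symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

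\begin{abstract}
An elliptic operator with non-zero index on a closed manifold has zero in its spectrum on every Galois covering, by Atiyah's $L^2$-index theorem. We show that this is false for the $\ZZ_2$-valued index of odd symmetric operators. There is a closed hyperbolic surface with an odd spin structure whose Dirac operator is invertible on a Galois covering. There are closed manifolds with non-zero $\alpha$-invariant, respectively non-zero Kervaire semi-characteristic, whose Dirac operator, respectively Hodge--de Rham operator, is invertible on the universal covering. The examples come from a finitely presented group without $2$-torsion and a skew-adjoint $3\times3$ matrix over its real group ring which is invertible in the regular representation.
\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}

The mod 2 index was discovered by Atiyah and Singer, \cite{AS69,AS71}. We use it in the following form, cf. \cite{SB,BS}. Let $D$ be a graded Dirac-type operator on a closed manifold $M$. It is called \emph{odd symmetric} if it commutes with an anti-unitary map $\tau$ which covers an involution of $M$, reverses the grading, and satisfies $\tau^2=-1$. The usual index of $D^+$ is then zero, and the \emph{$\tau$-index}
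\begin{equation}\label{E:tauindex}
   \ind_\tau D^+\ :=\ \dim\ker D^+ \quad \text{mod } 2
\end{equation}
is a homotopy invariant. The parity of a theta characteristic, Hitchin's $\alpha$-invariant, and the Kervaire semi-characteristic are invariants of this type.

A basic problem is to decide how much of the usual index theory survives for \eqref{E:tauindex}. Braverman and Haj Saeedi Sadegh, \cite{BS}, proved relative, Callias, and Toeplitz index theorems for it. Together with Yan, \cite{BSY}, they proved a gluing formula, with the aim of computing $\ind_\tau D^+$ by an integral of a differential form. When a hypersurface cuts $M$ into two halves exchanged by the involution, they identify $\ind_\tau D^+$ with the parity of an Atiyah--Patodi--Singer (APS) index on one half.

For the usual index, a central consequence of the local formula is Atiyah's theorem, \cite{At76}. If $\ind D^+\ne0$, then the lift $\tilde D$ of $D$ to \emph{any} Galois covering has a non-zero $L^2$-kernel. For the $\tau$-index one cannot expect an $L^2$-kernel, as the flat torus shows. The natural analog of Atiyah's theorem is
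\begin{equation}\label{E:question}
   \ind_\tau D^+\ne0\qquad\Longrightarrow\qquad 0\in\operatorname{spec}\tilde D.
\end{equation}
For the trivial involution, \eqref{E:question} holds whenever the real Baum--Connes map of the covering group $\Gamma$ is injective. Indeed, if $\tilde D$ is invertible, then the class of $D$ in the domain of this map vanishes, and this class determines $\ind_\tau D^+$. This covers all amenable and all hyperbolic groups, \cite{HK,MY,BK}. Atiyah's theorem, however, needs no assumption on $\Gamma$.

In this paper we prove that \eqref{E:question} is false. We now describe the results.

The simplest case of \eqref{E:question} is zero-dimensional. A real skew-symmetric matrix of odd size is singular, and one asks whether this remains true over a group ring. Our main result, Theorem~\ref{T:main}, gives \emph{a finitely presented group $\Gamma$ without elements of order two and a matrix $a\in M_3(\RR\Gamma)$ such that}
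\begin{equation}\label{E:Imain}
    a^*=-a,\qquad \|a\xi\|\ \ge\ \tfrac12\|\xi\|\quad\text{for all }\xi\in\ell^2(\Gamma)^3.
\end{equation}

We then glue flat tori along thin necks whose parameters are the coefficients of $a$. This gives, cf. Theorem~\ref{T:surface}, \emph{a closed hyperbolic spin surface and a Galois covering for which}
\begin{equation}\label{E:Isurface}
    \ind_\tau D^+=1\qquad\text{and}\qquad 0\notin\operatorname{spec}\tilde D.
\end{equation}
The same happens in the setting of \cite{BSY}, even for a free involution, cf. Corollary~\ref{C:involutive}.

In higher dimensions one can use the universal covering. By Theorem~\ref{T:universal}, \emph{in each dimension $8k+2\ge10$ there is a closed spin manifold with non-zero $\alpha$-invariant whose universal covering has an invertible Dirac operator}. Theorem~\ref{T:Kervaire} gives \emph{closed manifolds with non-zero Kervaire semi-characteristic such that, for every metric, the Hodge--de Rham operator of the universal covering is invertible}. Finally, Corollary~\ref{C:KO} shows that the reduced Rosenberg index, which was introduced as a refinement of Hitchin's obstruction to positive scalar curvature, can vanish when Hitchin's obstruction does not.

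We now comment on related work. Higson, Lafforgue, and Skandalis, \cite{HLS}, used Gromov's groups containing expanders, \cite{Gro}, to disprove the Baum--Connes conjecture with coefficients. In 2026 the conjecture without coefficients was disproved by OpenAI, with projections of irrational trace and non-trivial projections for torsion-free groups, \cite{O1,O2}; see also Yu, \cite{Yu}. OpenAI also disproved the injectivity of the reduced assembly map, and Nowak deduced that the stable Gromov--Lawson--Rosenberg conjecture fails in its reduced form; see the introduction of \cite{PSC}. A failure of injectivity is necessary for \eqref{E:Isurface}, but it does not say which classes are lost. To our knowledge, it was not known that the index of the operator on the base can itself be lost. We use none of these counterexamples, but we claim no priority for the idea of detecting expanders in the regular representation.

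Our construction places one infinite chain of expanders in a Cayley graph, by means of Osajda's labellings, \cite{Os}. On functions which are constant on each level of the chain, $a$ acts as Kitaev's Majorana chain, \cite{Ki}. The chain carries the zero mode away until it meets a non-trivial character of a group of odd order. Such a character is not real, and it gives the mode a mass. For the trivial character the mode escapes to infinity. The odd torsion is essential in this argument, and we do not decide \eqref{E:question} for torsion-free groups.

%------------------------------------------------------------
\section{The $\tau$-index and Galois coverings}\label{S:prelim}

In this section we fix the terminology and state the main theorem.

\subsection{Odd symmetric operators}
Let $\theta$ be an isometric involution of a closed Riemannian manifold $M$, and let $E=E^+\oplus E^-$ be a graded Dirac bundle. Let $\theta^E$ be an anti-unitary bundle map covering $\theta$, with $(\theta^E)^2=-1$ and $\theta^E(E^\pm)=E^\mp$. It induces a map $\tau$ on sections. A self-adjoint graded Dirac-type operator $D$ is \emph{odd symmetric} if $\tau D\tau^{-1}=D$.

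\subsection{Two examples}\label{SS:examples}
In both examples $\theta=\id$; see \cite{AS71}.

The Dirac operator of a spin manifold of dimension $8k+2$ is odd symmetric. Its $\tau$-index is the spin bordism invariant $\alpha(M)\in\ZZ_2$. On a Riemann surface, $E^+$ is a square root of the canonical bundle and $D^+$ is a constant multiple of $\bar\p$, cf. \cite{At71}.

On an oriented manifold of dimension $4k+1$ there is a real skew-adjoint first-order operator $A$ on even forms such that $-A^2$ is the Hodge Laplacian. On pairs of complex even forms set $D(u,v)=(-Av,Au)$ and $\tau(u,v)=(\bar v,-\bar u)$. Then $D$ is odd symmetric, and $\ind_\tau D^+$ is the Kervaire semi-characteristic $\sum_j\dim H^{2j}(M;\RR)$ mod $2$.

\subsection{Coverings}
The lift $\tilde D$ of $D$ to a Galois covering is essentially self-adjoint. We call it \emph{invertible} if it has a bounded inverse on $L^2$. Equivalently, $\|\psi\|\le C\|\tilde D\psi\|$ for all smooth compactly supported $\psi$.

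Matrices over the group ring $\RR\Gamma$ act on $\ell^2(\Gamma)^n$ through the right regular representation. They are exactly the real operators which commute with left translations and preserve finitely supported vectors.

\begin{theorem}\label{T:main}
There exist a finitely presented group $\Gamma$ with no element of order two and a skew-adjoint matrix $a\in M_3(\RR\Gamma)$ such that $\|a\xi\|\ge\frac12\|\xi\|$ for all $\xi\in\ell^2(\Gamma)^3$. In particular, $a$ is invertible on $\ell^2(\Gamma)^3$.
\end{theorem}

The proof takes up Sections~\ref{S:chain}--\ref{S:operator}. The parameters are chosen in the following order: a degree $d$, an initial level $m_0$, a finite alphabet $S$, and a prime $q$.

%------------------------------------------------------------
\section{A labelled chain of expanders}\label{S:chain}

In this section we construct an infinite graph $X$, a labelling of its edges, and two vectors attached to each edge. A \emph{cycle} is a simple closed path. A path is \emph{reduced} if it does not backtrack. The tail and the head of a directed edge $f$ are denoted by $f_-$ and $f_+$. For a finite set $A$ we put $[A]:=|A|^{-1/2}\sum_{x\in A}\delta_x$. We write $uv^*$ for the operator $\xi\mapsto\langle\xi,v\rangle u$.

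\subsection{Ramanujan graphs}
Fix $d\ge10^4$ such that $d-1$ is a prime congruent to $1$ mod $4$. Let $l\equiv1$ mod $4$ be a large prime modulo which $d-1$ is not a square. By \cite{LPS} there is a connected $d$-regular bipartite graph with $l(l^2-1)/2$ vertices on each side and girth at least $\log_d l$, all of whose eigenvalues other than $\pm d$ have modulus at most $2\sqrt{d}$.

Let $\Theta_m$ be this graph for the least such prime $l\ge m$. Denote its sides by $A_m$ and $B_m$, and its set of edges, directed from $A_m$ to $B_m$, by $E_m$. The numbers $N_m:=|A_m|$ do not decrease, and $N_m\sim m^3/2$ by the prime number theorem for progressions. The adjacency operator $M_m:\ell^2(A_m)\to\ell^2(B_m)$ satisfies
\begin{equation}\label{E:expander}
    \big\|\,d^{-1}M_m-[B_m][A_m]^*\big\|\ \le\ 2/\sqrt d.
\end{equation}

Set $r(m):=10^{-3}\log_{2d}m$. We only consider $m\ge m_0$, where $m_0$ is sufficiently large. \emph{All conditions imposed on $m_0$ below depend only on $d$.} In particular, $r(m)\ge3$ and $r(m+1)-r(m)\le1/100$.

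Given injections $B_{m-1}\to A_m$ for $m>m_0$, we glue the graphs $\Theta_m$ into a connected graph $X$ of degree at most $2d$, with vertex set $\bigsqcup_{m\ge m_0}A_m$. A vertex $x\in A_m$ has \emph{level} $m$, and we write $r(x):=r(m)$.

\begin{lemma}\label{L:girth}
The injections can be chosen so that every cycle through a vertex $x$ of $X$ has length at least $100\,r(x)$.
\end{lemma}
\begin{proof}
We use the switching argument of Erd\H{o}s and Sachs. Suppose $\Theta_{m_0},\dots,\Theta_{m-1}$ are already glued. For an injection $\sigma:B_{m-1}\to A_m$, join this graph to a disjoint copy of $\Theta_m$ by new edges from $x$ to $\sigma(x)$, called bridges. Choose $\sigma$ so that the least length $n$ of a cycle containing a bridge is maximal and, subject to this, the number of such cycles of length $n$ is minimal.

Suppose $n<\frac12\log_{2d}m$, and let $xx'$ be a bridge on such a cycle. Since $(2d)^{n+3}<N_{m-1}$, there is a bridge $yy'$ at distance greater than $n$ from $xx'$. Replace these two bridges by $xy'$ and $yx'$. Consider a cycle of length at most $n$ through a new bridge. Deleting the new bridges from it leaves one or two paths of the old graph, and none of them can join $\{x,x'\}$ to $\{y,y'\}$. So there are two paths, and one of them joins $x$ to $x'$. With the old bridge $xx'$ it forms a cycle shorter than $n$, which is impossible. Thus the switch destroys a cycle of length $n$ and creates no cycle of length at most $n$. This contradicts the choice of $\sigma$.

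Now contract the bridges. A cycle with an edge in $E_m$ either lies in $\Theta_m$, or comes from a cycle through a bridge which is at most twice as long. Its length is therefore at least $\frac14\log_{2d}m\ge100\,r(m+1)$. For any cycle of $X$, apply this to the largest $m$ for which it has an edge in $E_m$.
\end{proof}

\subsection{The labelling}
A \emph{labelling} assigns to each directed edge a letter of an alphabet $S$. A path then reads a word in $S\sqcup S^{-1}$. We need the following theorem of Osajda, \cite{Os}, in the form given in \cite{EG}.

\emph{Consider a sequence of finite connected graphs of bounded degree and bounded diameter-to-girth ratio, such that the integers $\lfloor\operatorname{girth}/6\rfloor$ are greater than $1$ and strictly increase. Then the graphs can be labelled by one finite alphabet so that the word of a path whose length is at least $1/6$ of the girth of its graph is read on no other path in any of the graphs.}

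The proof in \cite[\S3]{EG} shows that, for the alphabet used there, every such labelling of an initial part of the sequence extends to the next graph.

\begin{lemma}\label{L:labelling}
There is a labelling of $X$ by a finite alphabet $S$, in which all letters are used, with the following properties.
\begin{enumerate}
\item[(L1)] Each letter has a color in $\{1,\dots,d\}$. Edges with a common tail have different colors, and so do edges with a common head.
\item[(L2)] The letter of an edge of $E_{m_0}$ occurs on no other edge.
\item[(L3)] If a reduced path starts at $x$ and has length at least $r(x)$, then no other path reads the same word.
\end{enumerate}
\end{lemma}
\begin{proof}
A $d$-regular bipartite graph has a proper edge coloring with $d$ colors. Color each $\Theta_m$ in this way.

For an integer $n\ge r(m_0)$, let $X_n$ be the subgraph spanned by the vertices with $n-\frac54\le r(x)\le n+\frac14$. It has $e^{O(n)}$ vertices and no cycle shorter than $6n$. It contains every path of length $n$ starting at a vertex with $\lceil r(x)\rceil=n$. The graphs $X_n$ with $n$ of a given parity are disjoint.

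Attach a path of length $3n$ to each vertex of $X_n$. Make the free ends of these paths the leaves of a tree of degree at most $3$ and diameter $O(n)$. Finally, attach a cycle of length $6n$ at one vertex. The new graph has bounded degree, girth exactly $6n$, and diameter $O(n)$. Apply Osajda's theorem to these graphs, once for even $n$ and once for odd $n$. Label an edge of $X$ by four entries: its color, its even label, its odd label, and its own name if it lies in $E_{m_0}$. Missing entries are left blank.

Only (L3) needs a proof. Let $n=\lceil r(x)\rceil$. The first $n$ edges of the given path lie in $X_n$. By (L1), another path with the same word is reduced and starts at a different vertex. Because of the blanks, its first $n$ edges lie in some $X_{n'}$ with $n'\equiv n$ mod $2$. The initial segments of length $\min(n,n')$ of the two paths contradict Osajda's theorem.
\end{proof}

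\subsection{Vectors attached to the edges}\label{SS:vectors}
Let $\calB(x)\subset X$ be the ball of radius $13\,r(x)$ around $x$. Since $(2d)^{13r(m)}=m^{0.013}$, we may assume:
\begin{equation}\label{E:balls}
\parbox{0.82\textwidth}{if $\calB(x)$ meets $A_m$, then $x$ has level at most $2m$, and $\calB(x)$ has at most $\sqrt m$ vertices and at most $\sqrt m$ edges.}
\end{equation}
Fix a prime $q\ge\max(2^{4d^2},4|S|^2)$. Let $V$ be the $\FF_q$-vector space with basis $b_1,b_2,\dots$, and let $V_m$ be the span of $b_1,\dots,b_m$.

\begin{lemma}\label{L:code}
There are vectors $y_f\in V_m$ and $z_f\in b_{m+1}+V_m$, for $f\in E_m$ and $m\ge m_0$, such that:
\begin{enumerate}
\item[(C1)] a non-zero linear functional on $V_m$ vanishes on $y_f$ for at most $N_m/d$ edges $f\in E_m$;
\item[(C2)] for each $x$, the vectors $y_f,z_f$ with $f$ in $\calB(x)$ are linearly independent.
\end{enumerate}
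\end{lemma}
\begin{proof}
Suppose the vectors of the levels below $m$ are chosen and satisfy both conditions. Choose those of $E_m$ uniformly and independently. We may assume that $N_m\ge2dm$. Then (C1) fails with probability at most
\[
    q^m\,2^{dN_m}\,q^{-N_m/d}\ \le\ \big(2^d q^{-1/(2d)}\big)^{N_m}\ \le\ 2^{-N_m}.
\]
By \eqref{E:balls}, there are $O(m^4)$ balls $\calB(x)$ with an edge in $E_m$, and each carries at most $2\sqrt m$ vectors. A new vector lies in the span of the preceding vectors of a given ball with probability at most $q^{2\sqrt m-m}\le2^{2\sqrt m-m}$. The total probability of failure is thus less than $1$ if $m_0$ is large, independently of $q$.
\end{proof}

%------------------------------------------------------------
\section{The copies of the chain in a Cayley graph}\label{S:cayley}

In this section we embed $X$ in a Cayley graph. We then split this Cayley graph into a forest and a disjoint union of almost complete copies of $X$.

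\subsection{The small cancellation group}
Let $G$ be the group generated by $S$, with the words of the cycles of $X$ as relators. Let $Y$ be its Cayley graph, with an edge from $g$ to $gs$ for each $s\in S$. The relators have even length, so $Y$ is bipartite.

A \emph{piece} is a reduced path whose word is read on two different paths of $X$. By (L3) and Lemma~\ref{L:girth}, a piece in a cycle $C$ has length less than $|C|/100$. By (L1) and (L2), reduced paths read reduced words and $X$ has no non-trivial label-preserving automorphism. So the labelling satisfies the graphical $C'(1/100)$ condition. We use three standard facts, cf. \cite{Gru} and \cite[\S2]{GS}.
\begin{enumerate}
\item[(F1)] The group $G$ is torsion-free. A label-preserving map $X\to Y$ is an isometric embedding with convex image.
\item[(F2)] Every closed path in $Y$ bounds a van Kampen diagram whose faces read the words of cycles of $X$ and whose interior arcs are pieces.
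\item[(F3)] (Strebel) Let the boundary of a diagram homeomorphic to a disc be divided by two corners into two sides. Suppose that each interior face has at least $7$ arcs, and that each face whose only exterior arc lies in one side has at least $4$ interior arcs. Then the diagram is a single face or a ladder. In a ladder, two faces contain the corners and have one interior arc each. Every other face has two interior arcs and one exterior arc on each side.
\end{enumerate}

Fix an embedding $X\subset Y$. The translates $Z=gX$ are called \emph{copies}. The group $G$ acts freely and transitively on the set $\calZ$ of copies, and every edge of $Y$ lies in a copy. For $Z=gX$ we put $A_m^Z:=gA_m$, $E_m^Z:=gE_m$, and $r_Z(v):=r(g^{-1}v)$. The function $r_Z$ is $\frac1{100}$-Lipschitz. Property (L3) gives:
\begin{equation}\label{E:piece}
\parbox{0.82\textwidth}{a reduced path which starts at $v$ and lies in two different copies $Z$ and $Z'$ has length less than $\min\big(r_Z(v),r_{Z'}(v)\big)$.}
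\end{equation}
Let $o\in Y$ be the identity element.

\begin{lemma}\label{L:endcell}
Let $\gamma$ and $\gamma'$ be geodesics from $o$ to $v$ and $v'$. Assume that either
\begin{enumerate}
\item[(a)] $v=v'$, and the last edges of $\gamma$ and $\gamma'$ differ; or
\item[(b)] $v\ne v'$, and a copy $Z$ meets $\gamma$ exactly in $v$ and $\gamma'$ exactly in $v'$.
\end{enumerate}
Then some copy $Z^*$ contains a cycle $C$ which contains terminal segments of $\gamma$ and $\gamma'$, each of length at least $0.48\,|C|$. In case \emph{(b)}, $Z^*\neq Z$, and $v$ is joined to $v'$ by a path in $C\cap Z$.
\end{lemma}
\begin{proof}
After deleting initial segments, we may assume that $\gamma$ and $\gamma'$ share only their origin and, in case (a), their endpoint. In case (a), take a diagram as in (F2) for the simple closed path $\gamma\gamma'^{-1}$. It is a disc, with corners at the origin and at $v$.

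In case (b), consider the disc diagrams as in (F2) with boundary $\gamma\beta\gamma'^{-1}$, where $\beta$ is any path in $Z$. They exist, since the boundary is simple when $\beta$ is. Choose one with the fewest faces. Suppose a face $F$ has an edge $f$ on $\beta$ and $\p F$ is mapped into $Z$. Since $\p F$ is a simple closed curve, $(\beta\cup\p F)\setminus f$ contains a simple path $\beta'$ of the diagram from $v$ to $v'$. It is mapped into $Z$, so it meets $\gamma\cup\gamma'$ only at its ends. Then $\gamma\beta'\gamma'^{-1}$ bounds a smaller disc diagram, a contradiction. Hence each arc shared by a face and $\beta$ lies in two different copies, and is a piece. Glue an auxiliary face along $\beta$. Take as corners the origin and an inner point of the free side of the auxiliary face.

In both cases, an interior arc of an original face $F$ is shorter than $|\p F|/100$. An exterior arc of $F$ which lies in one side is geodesic, so its length is at most $|\p F|/2$. Thus (F3) applies. Let $C$ be the boundary of the face at the corner $v$ in case (a), and of the face next to the auxiliary one in case (b). It consists of terminal segments of $\gamma$ and $\gamma'$ and at most two pieces. In case (b), one of the pieces is $\beta$. Each terminal segment has length at most $|C|/2$, so the other has length at least $0.48\,|C|$. In case (b) these segments are not in $Z$, so $Z^*\ne Z$.
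\end{proof}

\subsection{Deep vertices}
In each copy $Z$ choose a vertex $p_Z$ nearest to $o$. The \emph{depth} of $v\in Z$ is $\dist(p_Z,v)/r_Z(v)$. A vertex is \emph{deep in $Z$} if its depth is at least $10$. An edge of $Z$ is deep in $Z$ if both its ends are. Since $r_Z$ is $\frac1{100}$-Lipschitz,
\begin{equation}\label{E:shallow}
\parbox{0.82\textwidth}{the vertices and edges of $Z=gX$ which are not deep in $Z$ lie in $g\,\calB(g^{-1}p_Z)$.}
\end{equation}
We call $Z$ a \emph{parent} of a copy $Z'\ne Z$ if $Z'$ contains a vertex which is deep in $Z$.

\begin{lemma}\label{L:deep}
\begin{enumerate}
\item[(i)] A vertex has depth at least $3$ in at most one copy.
\item[(ii)] Among the edges which are deep in no copy, at most one joins a given vertex to a vertex nearer to $o$.
\item[(iii)] A copy $Z'$ has at most one parent $Z$, and then $\dist(o,Z)<\dist(o,Z')$.
\end{enumerate}
\end{lemma}
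\begin{proof}
Let $v\in Z$ have depth $t$, and let $\gamma$ be a geodesic from $o$ to $v$. Let $v'$ be its first vertex in $Z$. By convexity, the rest of $\gamma$ lies in $Z$. If $v'\ne p_Z$, then Lemma~\ref{L:endcell}(b) and \eqref{E:piece} give
$\dist(p_Z,v')<r_Z(p_Z)\le(1+t/100)\,r_Z(v)$. In any case,
\begin{equation}\label{E:segment}
   \gamma\text{ ends with a segment in $Z$ of length at least }(0.99\,t-1)\,r_Z(v).
\end{equation}
For $t\ge3$ this length exceeds $r_Z(v)$. Now (i) follows from \eqref{E:piece}, applied to the reversed geodesic. We also see that $\dist(o,Z)<\dist(o,v)$ when $t\ge3$.

(ii) Suppose two edges join $v$ to vertices nearer to $o$. They are the last edges of two geodesics. Lemma~\ref{L:endcell}(a) puts both in a cycle $C\subset Z^*$, and
\[
   \dist(p_{Z^*},v)\ \ge\ \dist(o,v)-\dist(o,Z^*)\ \ge\ 0.48\,|C|\ \ge\ 48\,r_{Z^*}(v).
\]
So both edges are deep in $Z^*$.

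(iii) Let $v\in Z'$ be deep in $Z\ne Z'$. By the first part of the proof, it suffices to show that $p_{Z'}$ lies in $Z$ and has depth at least $3$ there.

Put $\rho=r_Z(v)$. Let $\gamma$ be a geodesic from $o$ to $v$, and let $v'$ be its first vertex in $Z'$. By \eqref{E:segment}, $\gamma$ ends with a segment in $Z$ of length at least $8\rho$. By convexity of $Z'$ and \eqref{E:piece}, we get $\dist(v',v)<\rho$. Hence the part $\gamma_1$ of $\gamma$ from $o$ to $v'$ ends with a segment in $Z$ of length at least $7\rho>r_Z(v')$.

If $v'\ne p_{Z'}$, apply Lemma~\ref{L:endcell}(b) to the copy $Z'$, the geodesic $\gamma_1$, and a geodesic to $p_{Z'}$. The resulting copy $Z^*$ contains a terminal segment of $\gamma_1$ longer than $r_{Z^*}(v')$. So $Z^*=Z$ by \eqref{E:piece}. Thus $v'$ is joined to $p_{Z'}$ by a path in $Z\cap Z'$, of length less than $r_Z(v')<2\rho$.

In any case $p_{Z'}\in Z$ and $\dist(p_{Z'},v)<3\rho$. Therefore $\dist(p_Z,p_{Z'})>7\rho\ge3\,r_Z(p_{Z'})$.
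\end{proof}

%------------------------------------------------------------
\section{An invertible skew-adjoint matrix of odd size}\label{S:operator}

In this section we define the group $\Gamma$ and the matrix $a$, and prove Theorem~\ref{T:main}.

\subsection{The lamp group}\label{SS:lamps}
Take the free product of groups $V^Z\cong V$, one for each copy $Z$. An edge $f$ of $Z=gX$ determines the elements $y_{g^{-1}f}$ and $z_{g^{-1}f}$ of $V^Z$. Impose the relations which make each of these two elements independent of the copy containing $f$. Let $L$ be the largest quotient of the resulting group with no element of order two.

Each edge $f$ of $Y$ now has two commuting elements $y_f,z_f\in L$ with $y_f^q=z_f^q=1$. The identity maps $V^Z\to V^{gZ}$ define an action of $G$ on $L$, and $g(y_f)=y_{gf}$, $g(z_f)=z_{gf}$. Set
\[
    \Gamma_0\ :=\ L\rtimes G.
\]

\begin{lemma}\label{L:free}
Let $f_1\ne f_2$ be edges of $Y$ of the same color, with a common tail or a common head. Then $y_{f_1}$ and $y_{f_2}$ generate the free product $\ZZ_q*\ZZ_q$.
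\end{lemma}
\begin{proof}
We may assume that the common vertex is $o$. Then neither edge is deep in any copy, and by (L1) no copy contains both.

For $i=1,2$ we define linear functionals $\chi^i_Z:V^Z\to\FF_q$ by induction on $\dist(o,Z)$. For each edge $f$ of $Z$ which is not deep in $Z$, we prescribe the values of $\chi^i_Z$ on the pair $(y_f,z_f)$. If $f$ is deep in another copy, that copy is the parent of $Z$, and we take the values of its functional. If $f=f_i$, we take $(1,0)$. Otherwise we take $(0,0)$. A functional with these values exists by \eqref{E:shallow} and (C2). When all the prescribed values vanish, we choose $\chi^i_Z=0$. By Lemma~\ref{L:deep}(i), the values of $\chi^i_Z$ on $(y_f,z_f)$ are the same for all copies $Z$ containing $f$.

If $\chi^i_Z\ne0$, then either $Z$ has a parent with a non-zero functional, or $Z$ contains $f_i$. In the second case $Z$ contains $o$, so it has no parent. By Lemma~\ref{L:deep}(iii), every copy has a unique earliest ancestor, and we conclude that this ancestor contains $f_i$. Hence at most one of $\chi^1_Z$ and $\chi^2_Z$ is non-zero.

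Let $s_1,s_2$ be the standard generators of $\ZZ_q*\ZZ_q$. It follows that the maps $v\mapsto s_1^{\chi^1_Z(v)}s_2^{\chi^2_Z(v)}$ are homomorphisms on the groups $V^Z$. They respect the relations, and $\ZZ_q*\ZZ_q$ has no element of order two. We obtain a homomorphism $L\to\ZZ_q*\ZZ_q$ with $y_{f_i}\mapsto s_i$, which proves the lemma.
\end{proof}

\subsection{Almost orthogonal projections}
Let $L$ act on $\ell^2(L)$ by the right regular representation. If $z\in L$ and $z^q=1$, denote by $\Pi_c(z)\in\CC L$, $c\in\FF_q$, the spectral projection of $z$ for the eigenvalue $e^{2\pi ic/q}$. Put $P_f:=\Pi_0(y_f)$.

In the situation of Lemma~\ref{L:free}, the operator $qP_{f_1}P_{f_2}$, acting from the range of $P_{f_2}$ to that of $P_{f_1}$, is a direct sum of copies of the adjacency operator between the two vertex classes of the $q$-regular tree. So $\|P_{f_1}P_{f_2}\|\le2/\sqrt q$. The norm of a sum $\sum P_f$ equals the norm of the operator matrix $(P_fP_{f'})$. Therefore, for each vertex $v$ and each color $j$,
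\begin{equation}\label{E:column}
   \Big\|\sum_{f_-=v,\ \operatorname{color}(f)=j}P_f\Big\|\ \le\ 1+\frac{2|S|}{\sqrt q}\ \le\ 2,
\end{equation}
and the same holds with $f_+=v$.

Let $Q_{Z,m}\in\RR L$ be the average over the image of the subgroup $V_m$ of $V^Z$. It is an orthogonal projection. If $v\in A^Z_{m_0}$, let $f\in E^Z_{m_0}$ be the edge of color $1$ with tail $v$. Then $Q_{Z,m_0}\le P_f$, and $f$ determines $Z$ by (L2). Hence
\begin{equation}\label{E:rootcolumn}
   \Big\|\sum_{Z:\ v\in A^Z_{m_0}}Q_{Z,m_0}\Big\|\ \le\ 2.
\end{equation}

\subsection{The operator}
The group $\Gamma_0$ acts on $G\times L$ by $(l,g)(v,l')=(gv,\,l\,g(l'))$, and similarly on $\calZ\times L$. Both actions are free and transitive. Thus
\[
   \calH\ :=\ \big(\ell^2(G)\otimes\CC^2\otimes\ell^2(L)\big)\ \oplus\ \big(\ell^2(\calZ)\otimes\ell^2(L)\big)\ \cong\ \ell^2(\Gamma_0)^3.
\]
We define four operators on $\calH$. Each is extended by zero to the other summand.

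Let $J$ act on the factor $\CC^2$ by $J\bfe_1=\bfe_2$, $J\bfe_2=-\bfe_1$.

For each non-trivial character $\chi$ of $V_{m_0}$ choose a sign, opposite for $\chi$ and $\bar\chi$. This is possible since $q$ is odd. Let $I$ act on $\delta_Z\otimes\ell^2(L)$ as $\pm i$ on the $\chi$-isotypic subspace of $V_{m_0}\subset V^Z$, according to this sign, and as zero on the range of $Q_{Z,m_0}$.

Put $w_0=\bfe_1$. For non-zero $c\in\FF_q$ put $w_c=(\bfe_1\pm i\bfe_2)/\sqrt2$, with signs chosen so that $w_{-c}=\overline{w_c}$. For $c\ne0$ these are eigenvectors of $J$. The operator
\[
    \Phi(z)\ :=\ \sum_{c\in\FF_q}w_c\bfe_2^*\otimes\Pi_c(z)
\]
on $\CC^2\otimes\ell^2(L)$ is real and has norm at most $1$. Define
\[
   W\ :=\ \frac1d\sum_{f}\delta_{f_+}\delta_{f_-}^*\otimes\Phi(z_f)P_f,
   \qquad
   R(\delta_Z\otimes\xi)\ :=\ [A^Z_{m_0}]\otimes\bfe_1\otimes Q_{Z,m_0}\xi,
\]
where the sum is over all edges of $Y$. Finally, set
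\begin{equation}\label{E:a}
    T\ :=\ W+R,\qquad a\ :=\ J+I+2(T-T^*).
\end{equation}
All the operators in \eqref{E:a} are real, commute with $\Gamma_0$, and preserve finitely supported vectors. The operators $J$ and $I$ are skew-adjoint. So $a$ is a skew-adjoint element of $M_3(\RR\Gamma_0)$.

\subsection{The model operator}
Let $u_{Z,m}\in\ell^2(G)$ be the normalized indicator function of the set of vertices of $A^Z_m$ which are deep in $Z$. These vectors are orthonormal by Lemma~\ref{L:deep}(i). By \eqref{E:balls} and \eqref{E:shallow}, at most $\sqrt m$ vertices of $A^Z_m$ are omitted. Let $b^Z_m\in L$ be the image of $b_m\in V^Z$. Define
\[
   W'\ :=\ \sum_{Z,m}u_{Z,m+1}u_{Z,m}^*\otimes\Phi(b^Z_{m+1})Q_{Z,m},
   \qquad
   R'(\delta_Z\otimes\xi)\ :=\ u_{Z,m_0}\otimes\bfe_1\otimes Q_{Z,m_0}\xi,
\]
and put $T':=W'+R'$ and $a':=J+I+2(T'-T'^*)$. The operator $a'$ depends on the base point $o$ and need not commute with $\Gamma_0$.

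\begin{lemma}\label{L:model}
$\|a'\xi\|\ge\|\xi\|$ for all $\xi\in\calH$.
\end{lemma}
\begin{proof}
Let $\calK_Z$ be the closed span of $\delta_Z$ and the spaces $u_{Z,m}\otimes\CC^2$, $m\ge m_0$. The spaces $\calK_Z\otimes\ell^2(L)$ are mutually orthogonal and invariant under $a'$. On their orthogonal complement $a'=J$ is an isometry.

Fix $Z$ and drop it from the notation. The space $\ell^2(L)$ is the orthogonal sum of the ranges of the projections
\[
   1-Q_{m_0},\qquad Q_m\Pi_c(b_{m+1})\quad(m\ge m_0,\ c\ne0),\qquad Q_\infty:=\inf_m Q_m.
\]
On the tensor product of $\calK$ with each of the last two types of ranges, $a'$ acts only on the factor $\calK$. We treat the three types in turn.

On the range of $1-Q_{m_0}$ we have $T'=0$, and $a'=J+I$ is an isometry.

On the range of $Q_m\Pi_c(b_{m+1})$ we have $I=0$, and $T'$ is the partial isometry
\[
   \delta_Z\mapsto u_{m_0}\otimes\bfe_1,\qquad
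   u_n\otimes\bfe_2\mapsto u_{n+1}\otimes\bfe_1\quad(m_0\le n<m),\qquad
   u_m\otimes\bfe_2\mapsto u_{m+1}\otimes w_c.
\]
Its initial and final spaces are orthogonal. So $T'-T'^*$ is unitary on their sum
\[
   \calK'\ =\ \CC\delta_Z\ \oplus\ \bigoplus_{n\le m}\big(u_n\otimes\CC^2\big)\ \oplus\ \CC\,(u_{m+1}\otimes w_c)
\]
and vanishes on $\calK\ominus\calK'$. Since $w_c$ is an eigenvector of $J$, the space $\calK'$ is $J$-invariant. On $\calK'$ we get $\|a'\xi\|\ge2\|\xi\|-\|J\xi\|\ge\|\xi\|$. On $\calK\ominus\calK'$ the operator $a'=J$ is an isometry.

On the range of $Q_\infty$ the same argument applies, with $m=\infty$ and $\calK'=\calK$.
\end{proof}

\begin{lemma}\label{L:approx}
If $m_0$ is sufficiently large in terms of $d$, then $\|T-T'\|\le1/10$.
\end{lemma}
\begin{proof}
\emph{The edges which are deep in no copy.} Write their contribution to $W$ as $W_1+W_2$, where $W_1$ comes from the edges whose head is farther from $o$ than their tail. By Lemma~\ref{L:deep}(ii), each vertex is the head of at most one edge of $W_1$. Summing \eqref{E:column} over the colors, we get
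\[
    \|W_1\xi\|^2\ \le\ \frac1{d^2}\sum_v\sum_{f_-=v}\|P_f\,\xi(v)\|^2\ \le\ \frac2d\,\|\xi\|^2.
\]
Since $P_f$ commutes with $\Phi(z_f)$, the same estimate holds for $W_2^*$. Thus $\|W_1+W_2\|\le3/\sqrt d$.

\emph{The deep edges.} The rest of $W$ is $\sum_{Z,m}W_{Z,m}$, where $W_{Z,m}$ comes from the edges of $E^Z_m$ which are deep in $Z$. Let $W'_{Z,m}$ be the corresponding term of $W'$. Both act from the deep vertices of $A^Z_m$ to those of $A^Z_{m+1}$. By Lemma~\ref{L:deep}(i), these sets are disjoint for different pairs $(Z,m)$. So the norm of $\sum W_{Z,m}-W'$ is the supremum of $\|W_{Z,m}-W'_{Z,m}\|$.

Fix $Z$ and $m$, and identify $Z$ with $X$. Decompose $\ell^2(L)$ according to the characters $e^{2\pi i\chi/q}$ of the finite group $V_{m+1}$, where $\chi$ is a linear functional.

Suppose $\chi$ vanishes on $V_m$, and put $c=\chi(b_{m+1})$. Then $P_f=1$ and $\chi(z_f)=c$ for all $f\in E_m$. If $\Delta$ denotes the projection onto the vertices deep in $Z$, then on this component
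\[
    W_{Z,m}=d^{-1}\Delta M_m\Delta\otimes w_c\bfe_2^*,\qquad W'_{Z,m}=u_{Z,m+1}u_{Z,m}^*\otimes w_c\bfe_2^*.
\]
We have $\sqrt m/N_m\to0$ and $N_m/N_{m+1}\to1$. So $\Delta[A_m]-u_{Z,m}$ and $\Delta[B_m]-u_{Z,m+1}$ tend to zero at a rate which depends only on $d$. By \eqref{E:expander}, the two operators differ by at most $2/\sqrt d+1/100$.

Suppose $\chi$ does not vanish on $V_m$. Then $W'_{Z,m}=0$ on this component, and by (C1) at most $N_m/d$ edges have $P_f\ne0$. The norm of $W_{Z,m}$ is at most the norm of the compression of $d^{-1}M_m$ to their tails and heads. By \eqref{E:expander}, this is at most $1/d+2/\sqrt d$.

\emph{The first level.} Split $[A^Z_{m_0}]$ into its restrictions to the vertices which are deep in $Z$ and to the remaining ones. This splits $R$ as $R_1+R_2$. The deep parts have disjoint supports and are close to $u_{Z,m_0}$, so $\|R_1-R'\|\to0$ as $m_0\to\infty$. For $\xi=\sum\delta_Z\otimes\xi_Z$, inequality \eqref{E:rootcolumn} gives
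\[
   \|R_2\xi\|^2\ =\ \frac1{N_{m_0}}\sum_v\Big\|\sum_{Z}Q_{Z,m_0}\xi_Z\Big\|^2
   \ \le\ \frac2{N_{m_0}}\sum_v\sum_Z\|\xi_Z\|^2\ \le\ \frac{2\sqrt{m_0}}{N_{m_0}}\,\|\xi\|^2,
\]
where the inner sums are over the copies $Z$ such that $v\in A^Z_{m_0}$ and $v$ is not deep in $Z$. Hence $\|R-R'\|\le1/100$ for large $m_0$.

Altogether, $\|T-T'\|\le5/\sqrt d+2/100\le1/10$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By Lemma~\ref{L:approx}, $\|a-a'\|\le4/10$. So Lemma~\ref{L:model} gives $\|a\xi\|\ge\frac12\|\xi\|$ on $\ell^2(\Gamma_0)^3$. The group $\Gamma_0$ has no element of order two, since neither $L$ nor $G$ has one.

The graph $X$, its labelling, and the vectors $y_f,z_f$ were constructed in steps. At each step an admissible choice exists whatever the earlier admissible choices were, and it can be found by a finite search. So we may take these data to be computable. The relations of $G$ and those of Section~\ref{SS:lamps} are then recursively enumerable. The same is true of the relations which remove $2$-torsion: one adds $w=1$ whenever $w^2=1$ has been derived. Thus $\Gamma_0$ has a recursive presentation on countably many generators.

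Such a group embeds in a finitely presented group $\Gamma$ with the same set of orders of torsion elements. This is the form of Higman's theorem given in \cite{Ch}. Since $\ell^2(\Gamma)$ is a multiple of the regular representation of $\Gamma_0$, the estimate for $a$ holds on $\ell^2(\Gamma)^3$. A skew-adjoint operator which is bounded below is invertible. \hfill$\square$

%------------------------------------------------------------
\section{A spectral gap for an odd spin structure}\label{S:surface}

In this section we realize the matrix $a$ by a Dirac operator. From now on, $\Gamma$ is the group of Theorem~\ref{T:main}.

\begin{theorem}\label{T:surface}
There exist a closed connected hyperbolic spin surface $\Sigma$ with $\ind_\tau D^+=1$ and a connected Galois covering $\tilde\Sigma\to\Sigma$ with group $\Gamma$ whose Dirac operator is invertible.
\end{theorem}

\subsection{Gluing tori}
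Regard $a$ as a $\Gamma$-invariant real skew-symmetric matrix $(a_{xy})$, indexed by $\Omega=\Gamma\times\{1,2,3\}$. For each ordered pair $(x,y)$ with $a_{xy}\ne0$, draw an edge $j:x\to y$ of weight $w_j=a_{xy}/2$. The same edge with the opposite orientation is denoted by $\bar j$, and $w_{\bar j}:=-w_j$. Then
\begin{equation}\label{E:weights}
    a_{xy}\ =\ \sum_{j:\,x\to y}w_j.
\end{equation}
The group $\Gamma$ acts freely on the vertices and on the unoriented edges, with finitely many orbits. Add finitely many free orbits of edges with small non-zero weights to make the graph connected. The matrix \eqref{E:weights} remains invertible, and we still call it $a$.

For each $x\in\Omega$ take a copy $T_x$ of a large flat torus $\CC/\Lambda$. For each edge $j$ starting at $x$ choose a disc $\{|z_j|<4\}\subset T_x$, where $z_j$ is a translate of the flat coordinate. Choose these discs $\Gamma$-invariantly and with disjoint closures. For small $\epsilon>0$ put $\kappa_j=\epsilon w_j$. Remove the discs $|z_j|\le\kappa_j^2/4$, and identify the annuli $\kappa_j^2/4<|z_j|<4$ in pairs by
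\[
    z_j\,z_{\bar j}\ =\ -\kappa_j^2.
\]
We obtain a connected Riemann surface $\tilde\Sigma$ with a free, proper, cocompact action of $\Gamma$. The quotient $\Sigma$ has genus at least $3$, and we give it its hyperbolic metric.

Define a $\Gamma$-equivariant holomorphic line bundle on $\tilde\Sigma$ as follows. Its sections are the functions $\psi$ on the perforated tori whose restrictions $\psi_j$ to the annuli satisfy
\begin{equation}\label{E:transmission}
    \psi_j(z_j)\ =\ \kappa_j\,z_j^{-1}\,\psi_{\bar j}(z_{\bar j}).
\end{equation}
The conditions for $j$ and $\bar j$ are equivalent, because $\kappa_{\bar j}=-\kappa_j$. They imply $\psi_j^2\,dz_j=\psi_{\bar j}^2\,dz_{\bar j}$. So this bundle is a square root of the canonical bundle and defines a spin structure on $\Sigma$.

By construction, $\Sigma$ is obtained by spin $0$-surgeries from three tori, and on each of them $\ker D^+$ consists of the constants. By bordism invariance, $\ind_\tau D^+=1$ on $\Sigma$.

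\subsection{Proof of Theorem~\ref{T:surface}}
Since $\tau$ interchanges $\tilde D^+$ and $\tilde D^-$, it suffices to prove, for one small $\epsilon$, that
\begin{equation}\label{E:dbar}
    \|\psi\|\ \le\ C_\epsilon\|f\|,\qquad f:=\p\psi/\p\bar z,
\end{equation}
for smooth compactly supported sections $\psi$. We use the flat $L^2$-norms on the perforated tori. For fixed $\epsilon$ they are equivalent to the hyperbolic ones. Constants denoted by $C$ do not depend on $\epsilon$.

We may assume that $f=0$ on the necks $\kappa_j^2/3\le|z_j|\le3$. Indeed, on each annulus let $\zeta$ be a cut-off function equal to $1$ on the neck. Subtract from $\psi$ the product of $\zeta$ and the Cauchy transform of $\zeta f$. This changes $\psi$ and $f$ by at most $C_\epsilon\|f\|$ in norm.

On each neck write $\psi_j=\psi_j^++\psi_j^-$, where $\psi_j^-$ is the principal part of the Laurent series. By \eqref{E:transmission},
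\begin{equation}\label{E:principal}
    \psi_j^-(z)\ =\ \kappa_j\,z^{-1}\,\psi^+_{\bar j}\big(-\kappa_j^2/z\big).
\end{equation}
Fix a smooth function $\chi$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. The function
$\phi_x:=\psi-\sum_j\chi(z_j)\psi_j^-$, where $j$ runs over the edges starting at $x$, extends smoothly to the closed torus $T_x$. It equals $\psi_j^+$ for $|z_j|<1$, and
\begin{equation}\label{E:phi}
    \frac{\p\phi_x}{\p\bar z}\ =\ f-\sum_j\frac{\p\chi}{\p\bar z}(z_j)\,\psi_j^-.
\end{equation}
Write $\phi_x=c_x+\phi_x^\perp$, where $c_x$ is the mean value, and put $c=(c_x)\in\ell^2(\Omega)$. Let $j:x\to y$. The function $\phi_y^\perp$ is holomorphic for $|z_{\bar j}|<1$, so \eqref{E:principal} and the mean value inequality give
\begin{equation}\label{E:error}
    \big|\psi_j^-(z)-\epsilon\,w_jc_y\,z^{-1}\big|\ \le\ C\epsilon\,\|\phi_y^\perp\|,\qquad 1\le|z|\le2.
\end{equation}

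The operator $\p/\p\bar z$ is bounded below on functions of mean zero on a torus. Hence \eqref{E:phi} and \eqref{E:error} imply, for small $\epsilon$,
\begin{equation}\label{E:perp}
    \|\phi^\perp\|\ \le\ C\|f\|+C\epsilon\|c\|.
\end{equation}
Now integrate \eqref{E:phi} over $T_x$. The left-hand side gives zero, and the integral of $z^{-1}\p\chi/\p\bar z$ is $-\pi$. By \eqref{E:weights}, \eqref{E:error}, and \eqref{E:perp},
\[
    \pi\epsilon\,\|ac\|\ \le\ C\|f\|+C\epsilon\|\phi^\perp\|\ \le\ C\|f\|+C\epsilon^2\|c\|.
\]
Since $a$ is invertible, for small $\epsilon$ we get $\|c\|\le C_\epsilon\|f\|$, and then $\|\phi\|\le C_\epsilon\|f\|$.

The parts of the tori where $|z_j|\ge|\kappa_j|$ for all $j$ cover $\tilde\Sigma$. There $|\psi_j^-|\le C\|\phi_y\|$ for $j:x\to y$, by \eqref{E:principal}. Thus $\|\psi\|\le C_\epsilon\|\phi\|$, which proves \eqref{E:dbar}. \hfill$\square$

\medskip
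The next corollary transfers this example to the situation studied in \cite[\S5]{BSY}.

\begin{corollary}\label{C:involutive}
There is an odd symmetric Dirac-type operator $D$ on a closed connected $4$-manifold $M$ with a free involution $\theta$ such that $\ind_\tau D^+=1$ and $D$ is invertible on a Galois covering to which $\theta$ lifts. The involution exchanges the two halves of $M$ cut out by a hypersurface, and the APS index on each half is odd.
\end{corollary}
\begin{proof}
Let $M=\Sigma\times S^2$ and $\theta=\id\times\theta_0$, where $\theta_0$ is the antipodal map. Let $D_0$ be the Dolbeault--Dirac operator on $\Omega^{0,*}(S^2)$, and let $\gamma$ be the grading. The kernel of $D_0$ consists of the constants. The even anti-unitary involution $\sigma:\omega\mapsto\overline{\theta_0^*\omega}$ commutes with $D_0$. So $D=D_\Sigma\otimes\gamma+1\otimes D_0$ is odd symmetric with respect to $\tau\otimes\sigma$. Since $D^2=D_\Sigma^2+D_0^2$, we have $\ker D^+\cong\ker D_\Sigma^+$, and $D$ is invertible on $\tilde\Sigma\times S^2$. The last statement is the theorem of \cite[\S5]{BSY} quoted in the introduction, applied to the product of $\Sigma$ and the equator.
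\end{proof}

%------------------------------------------------------------
\section{The case of the universal covering}\label{S:universal}

In this section we disprove \eqref{E:question} on universal coverings, for both operators of Section~\ref{SS:examples}. Let $B$ be a closed simply connected spin $8$-manifold with $\hat A(B)=1$.

\begin{theorem}\label{T:universal}
For each $n=8k+2\ge10$ there is a closed Riemannian spin $n$-manifold $M$ with $\pi_1(M)=\Gamma$ and $\alpha(M)\ne0$ such that the Dirac operator of the universal covering of $M$ is invertible.
\end{theorem}
\begin{proof}
The manifold $M_0=\Sigma\times B^k$ has $\alpha(M_0)\ne0$, and the Dirac operator of $\tilde M_0=\tilde\Sigma\times B^k$ is invertible. Since $\Gamma$ is finitely presented, the kernel of $\pi_1(M_0)\to\Gamma$ is normally generated by finitely many disjoint embedded circles. Frame them so that surgery preserves the spin bordism class, and let $M$ be the result of these surgeries. Then $\pi_1(M)=\Gamma$ and $\alpha(M)\ne0$. The universal covering of $M$ is obtained from $\tilde M_0$ by surgery on all the lifts of the circles. It remains to choose the metric. For closed manifolds this is done in \cite{BD,ADH}; we give an argument which works on the covering.

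Let $t$ be the distance to the circles. In the coordinates given by the framings, the metric differs from a flat product metric on $S^1\times\RR^{n-1}$ by $O(t)$. Interpolate between the two metrics in the region $\delta\le t\le2\delta$. The leading coefficients of the Dirac operator change by $O(\delta)$. The other coefficients change by bounded functions supported in $\{t\le2\delta\}$. By the H\"older and Sobolev inequalities on each lifted tube, the change tends to zero as an operator $H^1(\tilde M_0)\to L^2(\tilde M_0)$. So we may assume that the metric is a flat product for $t<t_0$.

For small $\rho$, perform each surgery inside $\{t\le\rho\}$. We can do this so that the tube $\{t<t_0\}$ becomes a warped product $U=P\times_hS^{n-2}$ over a two-dimensional disc $P$. Here $|dh|\le1$, the metric is unchanged and $h=t$ for $t\ge\rho$, and $0<h\le\rho$ elsewhere. On $U$ the Dirac operator is unitarily equivalent to $D_P\otimes1+\gamma\otimes h^{-1}D_{S^{n-2}}$, where $\gamma$ is the grading on $P$. On the $\mu$-eigenspace of $D_{S^{n-2}}$ its square is at least $(\mu^2-|\mu|)h^{-2}$, and $|\mu|\ge(n-2)/2\ge4$. Hence $\|\psi/h\|\le\|D\psi\|$ for $\psi$ supported in $U$.

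Let $\zeta$ be a cut-off function supported in the regions $U$, equal to $1$ where $h\le t_0/2$, with $|d\zeta|$ bounded independently of $\rho$. For each compactly supported spinor $\psi$ on the universal covering,
\begin{equation}\label{E:hardy}
    \|\zeta\psi/h\|\ \le\ \|\tilde D\psi\|+C\|\psi\|.
\end{equation}
Let $\chi$ be a logarithmic cut-off function, equal to $0$ where $h\le\rho$ and to $1$ outside the set where $h\le\sqrt\rho$. Then $|d\chi|+|1-\chi|\le\epsilon_\rho\,\zeta/h$, with $\epsilon_\rho\to0$ as $\rho\to0$. The spinor $\chi\psi$ can be regarded as a spinor on $\tilde M_0$, so $\|\chi\psi\|\le C\|\tilde D(\chi\psi)\|$. Therefore
\[
    \|\psi\|\ \le\ \|\chi\psi\|+\|(1-\chi)\psi\|\ \le\ C\|\tilde D\psi\|+C\epsilon_\rho\|\zeta\psi/h\|,
\]
with $C$ independent of $\rho$. For small $\rho$, inequality \eqref{E:hardy} now gives $\|\psi\|\le C\|\tilde D\psi\|$.
\end{proof}

\subsection{The Kervaire semi-characteristic}
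Farber and Weinberger, \cite{FW}, found closed manifolds for which zero is not in the spectrum of the Hodge Laplacian of the universal covering in any degree. This property does not depend on the metric. It is equivalent to the invertibility of all cellular $\ell^2$-Laplacians, cf. \cite{Lo,FW}. By Atiyah's theorem, such a manifold has zero Euler characteristic and signature. We show that there is no such restriction on the semi-characteristic.

\begin{theorem}\label{T:Kervaire}
For each $k\ge3$ there is a closed connected oriented $(4k+1)$-manifold $M$ with non-zero Kervaire semi-characteristic such that, for every metric on $M$, the Hodge--de Rham operator of the universal covering is invertible.
\end{theorem}
\begin{proof}
By \cite{FW}, there is a finite connected $3$-complex whose universal covering has invertible cellular Laplacians in all degrees. Let $K$ be its product with a finite $2$-complex with fundamental group $\Gamma$. Then $K$ has the same property, so $\chi(K)=0$. Put $\pi=\pi_1(K)\supset\Gamma$ and $\mathcal A=C^*_r(\pi)$. The chain complex of $K$ with coefficients in $\mathcal A$ is contractible.

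Approximate a large multiple of $a/2$ by a matrix $c\in M_3(\ZZ\Gamma)$ with the same support. Then $\lambda=c-c^*$ is invertible over $\mathcal A$. Put $l=2k+1\ge7$, and let $N_0$ be a smooth regular neighborhood of $K$ in $\RR^{2l}$. By Wall's construction, \cite[proof of Theorem~5.8]{Wa}, we can attach three $l$-handles to $N_0$ along null-homotopic spheres so that the resulting $l$-spheres have equivariant intersection matrix $\lambda$. This construction does not require $\lambda$ to be invertible over $\ZZ\pi$. We obtain a compact oriented manifold $N\simeq K\vee S^l\vee S^l\vee S^l$. Its boundary $M$ has fundamental group $\pi$.

By Poincar\'e--Lefschetz duality, both $H_*(N;\mathcal A)$ and $H_*(N,M;\mathcal A)$ equal $\mathcal A^3$, concentrated in degree $l$. The map between them is $\lambda$. Hence $H_*(M;\mathcal A)=0$. A finite acyclic complex of free modules is contractible, so all cellular $\ell^2$-Laplacians of the universal covering of $M$ are invertible.

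Finally, by the exact sequence of the pair $(N,M)$, the semi-characteristic of $M$ is congruent mod $2$ to $\chi(N)$ plus the rank of the real intersection form of $N$. This form is skew-symmetric, since $l$ is odd, so its rank is even. But $\chi(N)=-3$.
\end{proof}

\subsection{The Rosenberg index}
In this subsection $C^*_r\Gamma$ denotes the real reduced group $C^*$-algebra. The stable conjecture of \cite[Conjecture~4.2]{RS} asserts that if the Rosenberg index of a closed spin $n$-manifold $M$ vanishes in $KO_n(C^*_r\pi_1(M))$, then $M\times B^j$ has a metric of positive scalar curvature for some $j$. We show that this index does not even contain the obstruction of Hitchin, \cite{Hi}.

\begin{corollary}\label{C:KO}
The unit map $KO_*(\RR)\to KO_*(C^*_r\Gamma)$ annihilates all torsion. For each $n\ge9$ with $n\equiv1,2$ mod $8$, there is a closed spin $n$-manifold $M$ with $\pi_1(M)=\Gamma$ and $\alpha(M)\ne0$ whose Rosenberg index in $KO_n(C^*_r\Gamma)$ is zero. No product $M\times B^j$ has a metric of positive scalar curvature.
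\end{corollary}
\begin{proof}
The torsion in $KO_*(\RR)$ is the ideal generated by the class $\eta\in KO_1(\RR)=\ZZ_2$ of the matrix $-1$. The path $\cos t+a\sin t$, $0\le t\le\pi$, consists of invertible elements of $M_3(C^*_r\Gamma)$ and joins $1$ to $-1$. So $\eta=3\eta$ is mapped to zero, which proves the first statement.

Let $M_1$ be the boundary of a regular neighborhood in $\RR^{n+1}$ of a finite $2$-complex with fundamental group $\Gamma$. It is spin null-bordant over $B\Gamma$. Let $M_2$ be a homotopy $n$-sphere with $\alpha(M_2)\ne0$, cf. \cite[Remark~2.3]{RS}. The Rosenberg index of $M=M_1\#M_2$ is the image of $\alpha(M_2)$ under the unit map, so it vanishes. On the other hand, $\alpha(M\times B^j)\ne0$ for all $j$, and Hitchin's theorem applies.
\end{proof}

\end{document}
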